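# Self-Heating and Edge State Equilibration in the Fractional Quantum Hall Effect

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how a finite bias restores conductance quantization on a disordered fractional quantum Hall edge whose equilibration length diverges at zero temperature. We add energy conservation to the kinetic equation of Kane and Fisher and retain the full voltage and temperature dependence of the golden-rule collision terms. For copropagating modes, as at $\nu=4/3$, Joule heating replaces their algebraic decay of the neutral current by an exponential one and removes the predicted offset in the Hall voltage. For counterpropagating modes the deviation $\delta$ from quantization depends on the direction of heat flow. When heat diffuses, as at $\nu=2/3$ and $4/5$, $\ln(1/\delta)$ grows with the edge length as $L$, $L/\ln L$ or $L^{2/\alpha_0}$, according as the exponent $\alpha_0$ of the thermal equilibration length is below, equal to or above 2. When heat flows upstream, $\delta$ is exponentially small. When heat flows downstream, $\delta$ follows a power law, with an exponent that we compute. Consequences for experiment are discussed.

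## I. INTRODUCTION

A quantum Hall edge with several modes gives a quantized conductance only to the extent that its modes share one chemical potential. Kane and Fisher [1] showed that the contacts they analyzed fail to enforce this when the modes counterpropagate, so that impurity scattering must do so. They found that the equilibration length behaves as $\ell\propto T^{-\alpha}$ and diverges at low temperature for $\nu=4/5$ and $4/3$. At zero temperature, quantization must then be restored by the bias $V$. Holding the modes at $T=0$, they obtained a relative deviation of order $(V^\alpha L)^{-1/\alpha}$ on an edge of length $L$.

Equilibration also produces heat, which the edge carries [2]. Nosiglia *et al.* [3] and Park *et al.* [4] added a heat equation and found a hot spot next to one contact. Spånslätt *et al.* [5] classified edges by whether this heat flows downstream, diffuses or flows upstream. These works, and the recent treatment of Park and Spånslätt [6], take the equilibration lengths to be constants. The conductance then decouples from the heating, and its deviation is of order $e^{-L/\ell}$ in all three classes. Temperature-dependent lengths have been computed near a uniform temperature [7–9], contacts have been reexamined [10], and the effect of heating on equilibration has been studied for integer channels [11].

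Neither approximation is controlled when the bias exceeds the bath temperature. The same tunneling events then set both the temperature and the equilibration length, and $\ell$ varies along the edge by an unbounded factor.

In this paper we solve this coupled problem for long edges. Let $c_+$ and $c_-$ count the downstream and upstream modes. For one tunneling process and contacts at zero temperature, define $X=L/\ell(T)$, with $T$ a fixed multiple of $V$ determined below. For $X\to\infty$ we find:

| Edge | Deviation from quantization |
|---|---|
| copropagating, or $c_+<c_-$ | $\ln(1/\delta)\sim X$ |
| $c_+=c_-$, $\alpha<2$ | $\ln(1/\delta)\sim(1-\alpha/2)X$ |
| $c_+=c_-$, $\alpha=2$ | $\ln(1/\delta)\sim X/\ln X$ |
| $c_+=c_-$, $\alpha>2$ | $\ln(1/\delta)\sim \text{const}\cdot V^2L^{2/\alpha}$ |
| $c_+>c_-$ | $\delta$ is a power of $V^\alpha L$ |

For the two-mode edges of Ref. [1] we also allow several scattering processes and any bath temperature. On all of these edges the algebraic law fails. For counterpropagating modes with $\alpha\ge2$, the exponential law of the constant-length theory fails as well.

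We adopt the physical assumptions of Refs. [3–5]: scattering is incoherent, each branch is in local equilibrium, and no heat escapes to phonons. The results follow from the kinetic equations without further approximation.

Section II introduces the kinetic equation and treats copropagating modes. Section III treats counterpropagating modes. Section IV applies the results to particular filling factors, and Section V concludes. We set $e=\hbar=k_B=1$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if the ratio lies between positive constants.

## II. COPROPAGATING MODES

### A. Kinetic Equation

Consider two branches, labeled $\pm$, with conductances $g_\pm>0$ and central charges $c_\pm>0$. A branch at local potential $\mu_\pm(x)$ and temperature $T_\pm(x)$ carries a charge current $g_\pm\mu_\pm/2\pi$ and a heat current $\pi c_\pm T_\pm^2/12$ [2]. For the edges of Ref. [1] the branches are the two eigenmodes of the clean Hamiltonian, and $c_\pm=1$. A branch may also be a group of rapidly mixing channels [5].

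Impurities add finitely many independent terms $\xi(x)O_+O_-+\text{h.c.}$, with $\xi$ a white noise. Each process has a strength $W>0$ and moves a charge $q\ge0$ from $+$ to $-$. Its factors $O_\pm$ have scaling dimensions $\Delta_\pm>0$. We put
$$\Delta=\Delta_++\Delta_-,\qquad \alpha=2\Delta-2,$$
and assume $\alpha>0$. Electron tunneling has $q>0$. A random density–density coupling has $q=0$ and $\alpha=2$. We assume that the largest $\alpha$ belongs to a charged process, which can be arranged by including multi-electron tunneling.

Let $u=\mu_+-\mu_->0$. It is proportional to the neutral current of Ref. [1]. We use three energy currents as variables,
$$A=\frac{\pi c_+T_+^2}{12},\qquad B=\frac{\pi c_-T_-^2}{12},\qquad y=\frac{gu^2}{4\pi},\tag{2.1}$$
where in this section $g^{-1}=g_+^{-1}+g_-^{-1}$.

Let $I$ be the tunneling current per unit length, and $H_\pm$ the heat deposited per unit length in each branch. Charge conservation gives $u'=-ru$, with $r=2\pi I/gu$. Energy conservation gives $H_++H_-=uI=2ry$. The steady state therefore obeys
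$$y'=-2ry,\qquad A'=H_+,\qquad B'=H_-.\tag{2.2}$$
The nonlinear equation of Ref. [1] is the first of these with $A=B=0$ imposed.

### B. Collision Terms

The contributions of different processes add, so consider one. An operator of dimension $d$ has the local correlator $G_d(t)=[\pi T/i\sinh\pi T(t-i0)]^{2d}$. Its transform $P_d(E;T)=\int dt\,e^{iEt}G_d/2\pi$ is the weight for depositing heat $E$. With $w=qu$, the golden-rule rate of forward events is
$$W\,P_{\Delta_+}(E_+;T_+)\,P_{\Delta_-}(E_-;T_-)\,\delta(E_++E_--w).$$
Backward events have $w\to-w$.

At a common temperature $G_dG_{d'}=G_{d+d'}$. This identity and its time derivative give
$$P_d*P_{d'}=P_{d+d'},\qquad (EP_d)*P_{d'}=\frac{d}{d+d'}\,EP_{d+d'}.\tag{2.3}$$
To handle unequal temperatures we use a factorization familiar from the theory of dynamical Coulomb blockade [12]:
$$\frac{G_d(t;T)}{G_d(t;0)}=\exp\left[-4d\int_0^\infty\frac{d\omega}{\omega}\,\frac{1-\cos\omega t}{e^{\omega/T}-1}\right].\tag{2.4}$$
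The right side is the characteristic function of a symmetric random variable $Y$, which scales with $T$ and has finite moments. Hence $P_d(E;T)=\langle P_d(E+Y;0)\rangle$, where $P_d(E;0)=E^{2d-1}\Theta(E)/\Gamma(2d)$.

Take independent variables $Y_\pm$ for the two branches, apply (2.3) at $T=0$, and combine the two directions of tunneling. The result is
$$I=qW\langle f(Z)\rangle,\qquad H_\pm=W\Big\langle\Big(\frac{\Delta_\pm}{\Delta}Z-Y_\pm\Big)f(Z)\Big\rangle,\tag{2.5}$$
with $Z=w+Y_++Y_-$ and $f(z)=z|z|^\alpha/\Gamma(2\Delta)$. We need three properties of these rates.

**(a) Scaling and smoothness.** By (2.5), the contributions of a process to $r$ and $H_\pm$ are continuous in $(y,A,B)$ and homogeneous of degrees $\alpha/2$ and $\alpha/2+1$. Since $f$ is odd and increasing, a charged process has $r>0$ away from the origin. Its contribution is therefore $r\asymp(y+A+B)^{\alpha/2}$.

The rates are smooth when $A+B>0$, including at $y=0$, $A=0$ or $B=0$. To see this, write them as time integrals along a line just below the real axis. The integrands depend smoothly on $w^2$ and $T_\pm^2$. They and their derivatives decay exponentially if either temperature is positive.

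**(b) The colder branch is always heated.** If $T_+\ge T_-$, then $H_->0$ unless both $y=0$ and $T_+=T_-$. The same holds with the branches exchanged.

Indeed, the Bose function in (2.4) increases with $T$. We can therefore write $Y_+=\tilde Y_++R$, where $\tilde Y_+$ corresponds to the temperature $T_-$. The variable $R$ is independent and symmetric, and it vanishes identically only if $T_+=T_-$. At fixed $R$ we have an equal-temperature problem with $w$ replaced by $w+R$. Equation (2.3) then gives
$$H_-=W\frac{\Delta_-}{\Delta}\big\langle(w+R)\,N(w+R)\big\rangle,\tag{2.6}$$
where $N(z)=\langle f(z+\tilde Y_++Y_-)\rangle$ has the sign of $z$. This proves the claim.

**(c) Separation of conduction and Joule heating.** At $y=0$ we have $H_+=-H_-$, and both vanish when $T_+=T_-$. By smoothness we may write
$$H_\pm=\pm\psi(A,B)\Big(\frac{c_+}{c_-}B-A\Big)+y\,\varphi_\pm(y,A,B).\tag{2.7}$$
The contributions of each process to $\psi$ and $\varphi_\pm$ are smooth for $A+B>0$ and homogeneous of degree $\alpha/2$.

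Every process has $\psi>0$. For $T_+\ne T_-$ this follows from (2.6). For $T_+=T_-=T$, use the detailed balance relation $P_d(-E)=e^{-E/T}P_d(E)$. At $w=0$ it gives
$$\frac{\partial H_-}{\partial T_+}=\frac{W}{T^2}\int dE\,E^2P_{\Delta_-}(E)P_{\Delta_+}(-E)>0.$$
Equation (2.6) also shows that the total $\varphi_\pm$ are positive in equilibrium, that is, for $y=0$ and $T_+=T_->0$.

The equilibrium values of the total $1/r$ and $1/\psi$ define the charge and heat equilibration lengths, $\ell(T)$ and $\ell_Q(T)$. For a single process both are proportional to $T^{-\alpha}$.

### C. Edge Equilibration

Suppose that a contact of any kind injects a state with $y(0)>0$. By (2.2), the sum $\mathcal E=y+A+B$ is conserved. Define $T_\infty$ by $\pi(c_++c_-)T_\infty^2/12=\mathcal E$. We now show that
$$u(x)\sim \text{const}\cdot e^{-x/\ell(T_\infty)}\qquad(x\to\infty),\tag{2.8}$$
even if the injected temperatures vanish.

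By (b), the state stays in the triangle $y+A+B=\mathcal E$ with $y,A,B\ge0$. By (a), $r$ has a positive minimum $r_{\min}$ there. Hence
$$u(x)\le u(0)\,e^{-r_{\min}x}\quad\text{for all }x\ge0.\tag{2.9}$$
For a single process, scaling shows that $r_{\min}\ell(T_\infty)$ is independent of $\mathcal E$.

Next let $D=c_+B/c_--A$. By (2.7), $D'=-(1+c_+/c_-)\psi D+O(y)$, and $\psi$ is bounded below once $y<\mathcal E/2$. So $D$ also decays exponentially. It follows that $r-1/\ell(T_\infty)$ is integrable in $x$, which proves (2.8).

## III. COUNTERPROPAGATING MODES

### A. Kinetic Equation and Contacts

Now let the $-$ branch move to the left, with $\nu=g_+-g_->0$. We keep the definitions above, but with $g^{-1}=g_-^{-1}-g_+^{-1}$. Properties (a)–(c) are unchanged, and the kinetic equation becomes
$$y'=2ry,\qquad A'=H_+,\qquad B'=-H_-.\tag{3.1}$$
The conserved energy current is
$$Q=B+y-A.\tag{3.2}$$

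We attach ideal contacts in the sense of Ref. [1]: each branch leaves its reservoir in equilibrium with it. Thus $\mu_+(0)=V>0$, $\mu_-(L)=0$, and $T_+(0)=T_-(L)=T_0$. Write $u_0,u_L$ and $y_0,y_L$ for the values at the two ends. Conservation of $g_+\mu_+-g_-\mu_-$ gives
$$\nu V=g_+u_L-g_-u_0.\tag{3.3}$$
Since $|u|$ grows with $x$, we have $0<u_0<u_L$ and $\nu V/g_+<u_L<V$.

For a Hall bar with two such edges, the ratio of current to voltage is $\nu+\delta$ in units of $e^2/h$, with $\delta=2g_-u_0/V$. Hence
$$\ln(1/\delta)=S+O(1),\qquad S=\ln\frac{u_L}{u_0}=\int_0^Lr\,dx.\tag{3.4}$$
We take $L\to\infty$ at fixed $V$ and $T_0$. The results below hold for every family of steady states, and Sec. III E shows that steady states exist.

A first bound is immediate. For any charged process, (a) gives $r\ge\text{const}\cdot y^{\alpha/2}$, so
$$L=\int_{y_0}^{y_L}\frac{dy}{2ry}\le\text{const}\cdot y_0^{-\alpha/2}.\tag{3.5}$$
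Thus the algebraic law of Ref. [1] is always an upper bound on $\delta$. In particular $y_0\to0$ and $y_L\to y_\infty=g(\nu V/g_+)^2/4\pi$.

### B. Diffusive Heat Flow: $c_+=c_-$

Here we allow any set of processes and any $T_0\ge0$. We label equilibrium states by $E=A=B$, and write $E_0$ for the bath value.

The hot spot is described by (3.1) at $Q=0$. Integrate
$$\frac{dB}{dy}=-\frac{H_-}{2ry}\bigg|_{A=B+y}\tag{3.6}$$
from $B(y_\infty)=E_0$ down to $y=0$. Call the final value $E_h$ and the corresponding temperature $T_h$. We will see that $E_h$ is finite, and (b) gives $E_h>E_0$. We now show that $Q\to0$, and that
$$QS\to\Sigma\equiv\int_{E_0}^{E_h}\frac{\ell_Q}{\ell}\,dE,\qquad QL\sim\int_{E_0}^{E_h}\frac{dA}{\psi(A,A+Q)}.\tag{3.7}$$

#### 1. The temperature profile

By (3.2), $B-A=Q-y$. If $Q\le y_0$, then $B$ decreases throughout by (b), so $B(L)<B(0)\le E_0$. If $Q\ge y_L$, then $A$ increases throughout, so $B(L)\ge A(L)>E_0$. Both contradict $B(L)=E_0$.

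There is therefore a point $x_m$ at which $y=Q$ and $A=B\equiv E_m$. To its left, $A$ rises from $E_0$ to $E_m$. To its right, $B$ falls from $E_m$ to $E_0$, and (2.7) gives
$$\frac{dB}{dy}=-\frac{\psi+\varphi_-}{2r}+\frac Qy\,\frac{\psi}{2r},\qquad A=B+y-Q.\tag{3.8}$$

Wherever $B\ge gV^2/4\pi$ in this region, we have $0\le A-B\le y\le B$. By scaling, and because the largest $\alpha$ belongs to a charged process, $\psi/r$ and $\varphi_-/r$ are bounded there. So $|dB/dy|$ is bounded there, and $E_m$ is bounded independently of $L$. The same argument at $Q=0$ shows that $E_h$ is finite.

Suppose that $Q$ stayed above a positive constant along some sequence $L\to\infty$. For $x\le x_m$ the state would lie in a compact set with $B\ge A$ that contains no equilibrium state. By (b), $A'=H_+$ would be bounded below, so $x_m$ would be bounded. For $x\ge x_m$, $r$ would be bounded below and $\ln(y_L/Q)$ above, so $L-x_m$ would also be bounded. This is a contradiction, and hence $Q\to0$.

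#### 2. The hot spot

The solution of (3.6) stays in a compact set with $A+B>0$, where the coefficients in (3.8) are smooth. Equation (3.8) differs from (3.6) by terms whose integral over $Q\le y\le y_L$ is $O(Q\ln Q^{-1})$. Since also $y_L\to y_\infty$, Gronwall's inequality gives $E_m\to E_h$.

In this region $r\asymp1$. It therefore contributes only $O(\ln Q^{-1})$ to $L$ and to $S$, which is negligible in (3.7).

#### 3. The rest of the edge

Fix $E_1$ between $E_0$ and $E_h$. For $x\le x_m$ and $A\ge E_1$, the state is within $O(Q)$ of equilibrium, where $\psi$, $\varphi_+$ and $r$ are positive. Therefore
$$H_+=(Q-y)\psi+y\varphi_+\asymp Q.$$
It follows that $d\ln y/dA=2r/H_+\ge\kappa/Q$ for some $\kappa>0$, and so
$$y\le Q\,e^{-\kappa(E_m-A)/Q}.\tag{3.9}$$

Fix $E_2$ between $E_1$ and $E_h$. Because $y$ is increasing, (3.9) shows that $y/Q\to0$ uniformly on the whole region $A\le E_2$, including the cold end. There $B=A+Q-y$, so $y/B\to0$ uniformly as well. Smoothness and homogeneity, applied to each process separately, then give
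$$H_+\sim Q\,\psi(A,A+Q),\qquad r\sim r(0,A,A+Q),\tag{3.10}$$
uniformly in that region.

Now integrate $dx=dA/H_+$ and $dS=r\,dA/H_+$. The interval $E_2\le A\le E_m$ contributes $O(E_h-E_2)+o(1)$ to $QL$ and to $QS$. For each process the ratio $r/\psi$ is bounded at $y=0$, so dominated convergence applies to $QS$. Letting $E_2\to E_h$ proves (3.7).

#### 4. The conductance

Let $\alpha_0$ be the smallest exponent among all processes, charged or neutral. At small arguments $\psi(A,A+Q)\asymp(A+Q)^{\alpha_0/2}$, so there are three cases.

If $T_0>0$ or $\alpha_0<2$, the second integral in (3.7) has a finite limit, and
$$\ln\frac1\delta\sim\frac{\Sigma\,L}{\int_{E_0}^{E_h}\ell_Q\,dE}.\tag{3.11}$$

If $T_0=0$ and $\alpha_0=2$, write $\ell_Q\sim\lambda/E$ as $E\to0$. The integral is then asymptotic to $\lambda\ln Q^{-1}$, and
$$Q\sim\frac{\lambda\ln L}{L},\qquad \ln\frac1\delta\sim\frac{\Sigma}{\lambda}\,\frac{L}{\ln L}.\tag{3.12}$$

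If $T_0=0$ and $\alpha_0>2$, substitute $A=Qz$. By dominated convergence the integral is asymptotic to $\Lambda Q^{1-\alpha_0/2}$, with $\Lambda=\int_0^\infty dz/\psi_0(z,z+1)$. Here $\psi_0$ is the part of $\psi$ with exponent $\alpha_0$. Thus
$$Q\sim\Big(\frac\Lambda L\Big)^{2/\alpha_0},\qquad \ln\frac1\delta\sim\Sigma\Big(\frac L\Lambda\Big)^{2/\alpha_0}.\tag{3.13}$$

In the last two cases most of the edge is much colder than $T_h$ and contributes little to equilibration. The heat current reaching the cold contact is $B(0)\sim Q$, and to leading order it is *independent of the bias*.

For a single process, $\ell_Q/\ell$ is constant. At $T_0=0$, scaling also gives $T_h\propto V$, so $\Sigma\propto V^2$. With $X=L/\ell(T_h)$, Eqs. (3.11)–(3.13) then become the three entries for $c_+=c_-$ in the table.

### C. Upstream Heat Flow: $c_+<c_-$

In this subsection and the next we take one process and $T_0=0$. By (b), $A>0$ for $x>0$ and $B>0$ for $x<L$. Hence $y_0<Q<y_L$ and $A\le B+y$. By scaling, a trajectory of (3.1) is determined up to units by $\eta=y_0/Q$.

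Since $H_->0$ at $B=0$, continuity and homogeneity give a constant $\kappa>0$ such that
$$dB/dy\le-\kappa\quad\text{whenever }B/y\text{ is sufficiently small}.\tag{3.14}$$
Once $B/y$ is small enough, the edge therefore ends before $y$ has doubled.

For $c_+<c_-$ we now show that
$$\ln(1/\delta)\sim L/\ell(T_*),\qquad T_*\propto V.\tag{3.15}$$

Where $T_+\le T_-$, Eq. (3.2) gives $B\le B_*\equiv c_-Q/(c_--c_+)$. Elsewhere $B$ decreases, by (b). Since $T_+(0)=0$, we have $B\le B_*$ everywhere. By (3.14), $y_L/Q$ is then bounded. So $Q\asymp y_L$ and $\eta\to0$.

Consider the $(y,B)$ plane in units with $Q=1$. The line $y=0$ is invariant, and on it $B'=(1-c_+/c_-)\psi\,(B_*-B)$. Transversally, $y'=2ry$. Thus $(0,B_*)$ is a hyperbolic saddle whose stable manifold is this line.

As $\eta\to0$, the starting point approaches the stable manifold. By the standard local theory of a saddle, the trajectory spends all but a bounded part of its length in any given neighborhood of $(0,B_*)$, and it leaves along the unstable manifold. By (3.14), that manifold crosses $B=0$ transversally at some $y=y_*$.

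Hence $Q\to y_\infty/y_*$. The saddle is an equilibrium state, with temperature given by $\pi(c_--c_+)T_*^2/12=y_\infty/y_*$. Inserting this in (3.4) proves (3.15).

### D. Downstream Heat Flow: $c_+>c_-$

Introduce $\zeta=y/B$ and $\chi=Q/B$, and define
$$\rho(\zeta,\chi)=\frac{d\ln B}{d\ln y}=-\frac{H_-}{2rB}.\tag{3.16}$$
Then $d\ln\zeta/d\ln y=1-\rho$ and $d\ln\chi/d\ln y=-\rho$.

At $\zeta=\chi=0$ we have $A=B$, so $T_->T_+$. By (b), $\rho_0\equiv\rho(0,0)$ is positive. Let $\rho_m=\max_{\zeta\ge0}\rho(\zeta,0)$, which exists by (3.14). Both numbers follow from (2.5) and are independent of $W$ and $V$. We now show that
$$\delta\asymp\begin{cases}(V^\alpha L)^{-1/(\alpha\rho_0)},&\rho_m<1,\\[2pt](V^\alpha L)^{-1/\alpha},&\rho_m>1.\end{cases}\tag{3.17}$$

We use three facts.

1. By (a), $|dB/d\ln y|\le\text{const}\cdot(B+y)$. So $B+y$ changes by a bounded factor over a bounded interval of $\ln y$.
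2. For small $\eta$ the trajectory first follows the line $y=0$, on which $B-A=Q$ and $B$ increases. It reaches any prescribed value $B=MQ$, with $M>1$, within a bounded interval of $\ln y$ and a length $\asymp Q^{-\alpha/2}$.
3. The ratio $B/y_L$ is bounded. If it were large, $\zeta$ and $\chi$ would be small, $B$ would keep increasing, and it could not return to zero.

#### 1. The case $\rho_m<1$

By continuity and (3.14), there are $M$ and $\epsilon>0$ such that $\rho\le1-\epsilon$ for $y\ge MQ$. In that region $\zeta$ grows at least as $y^\epsilon$. By (3.14), the edge then ends within a bounded interval of $\ln y$ after any point with $y\ge MQ$ and $\zeta$ bounded below.

If $\eta$ stayed bounded below along a sequence, fact 1 would supply such a point at $y=MQ$, unless the edge had already ended. In either case $y_L/y_0$ would be bounded, contrary to (3.5). Hence $\eta\to0$.

Choose a box $\zeta,\chi\le b$ in which $\rho_0/2\le\rho\le(1+\rho_0)/2$. By fact 2, the trajectory enters it with $\chi=b$ and $\zeta=O(\eta)$. Inside the box, $\chi$ falls and $\zeta$ rises exponentially in $\ln y$, until $\zeta=b$. The value of $\chi$ at this exit tends to zero with $\eta$. So $y\ge MQ$ there, and the edge ends within a further bounded interval of $\ln y$.

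Within the box $\rho=\rho_0+O(\zeta+\chi)$, so $\int(\rho-\rho_0)\,d\ln y$ is bounded. Meanwhile $B$ grows from order $Q$ to order $y_L$. Therefore
$$y_L/Q\asymp(y_L/y_0)^{\rho_0}.\tag{3.18}$$
Since $r\ge\text{const}\cdot B^{\alpha/2}$ and $B$ grows exponentially in $\ln y$, the total length is $L\asymp Q^{-\alpha/2}$. With $\delta\asymp(y_0/y_L)^{1/2}$ and $y_L\asymp V^2$, this gives the first line of (3.17).

#### 2. The case $\rho_m>1$

Choose $\zeta_1,\chi_1>0$ such that $\rho(\zeta_1,\chi)>1$ for $\chi\le\chi_1$. For small $\eta$, $\zeta$ starts below $\zeta_1$, and it diverges at $x=L$. At its first passage through $\zeta_1$ we need $\rho\le1$. So at that passage $B<Q/\chi_1$, and up to it $y<\zeta_1Q/\chi_1$.

Choose $M>1/\chi_1$ so large that $\rho>0$ whenever $B\ge MQ$ and $y\le\zeta_1Q/\chi_1$. If $\eta$ were small enough, fact 2 would bring $B$ up to $MQ$ before the passage. It could then not fall to $Q/\chi_1$, which is a contradiction. Hence $\eta$ is bounded below and $Q\asymp y_0$.

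By fact 1, $r\asymp y_0^{\alpha/2}$ on $y_0\le y\le2y_0$. This gives $L\ge\text{const}\cdot y_0^{-\alpha/2}$. Together with (3.5), it proves the second line of (3.17).

### E. Existence of the Steady State

In all the cases above $A(0)=B(L)=E_0$, with $E_0=0$ when $c_+\ne c_-$. Choose $u_0\in(0,V)$, which fixes $y_0$ and $y_L$ through (3.3). Choose also $Q\in(y_0,y_L]$.

Integrate (3.1) in the variable $y$, starting from $A=E_0$ and $B=E_0+Q-y_0$. If $B$ becomes negative, evaluate the rates at $B=0$. By (a), $H_\pm/ry$ grows at most linearly in $A$ and $B$. The solution therefore reaches $y_L$, and $F(u_0,Q)=B(y_L)-E_0$ is continuous.

Property (b) gives $F<0$ for $Q$ just above $y_0$. At $Q=y_L$ it gives $B(y_L)=A(y_L)>E_0$, so $F>0$. Every zero of $F$ is a steady state of some length, because $B$ can cross zero only downward.

A continuous function that has opposite signs on the top and bottom of a rectangle has a connected set of zeros joining the other two sides. We apply this with $u_0$ in an arbitrarily large closed subinterval of $(0,V)$. The length $\int dy/2ry$ is continuous on the resulting set. It tends to zero as $u_0\to V$. It tends to infinity as $u_0\to0$, because the bounds on the temperatures proved above also bound $r$. Every $L>0$ is therefore attained.

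## IV. EXPERIMENTAL IMPLICATIONS: RESTORATION OF QUANTIZATION AT FINITE BIAS

Several edges of interest involve electron tunneling between noninteracting integer and $1/3$ channels. Then $q=1$, $\Delta_+=1/2$, $\Delta_-=3/2$ and $\alpha=2$. Put $\theta_\pm=(2\pi T_\pm)^2$. By (2.4), the second and fourth cumulants of $Y_\pm$ are $\Delta_\pm\theta_\pm/6$ and $\Delta_\pm\theta_\pm^2/60$. Equation (2.5) becomes
$$I=\frac{Wu}{24}\,(4u^2+\theta_++3\theta_-),\tag{4.1}$$
$$H_-=W\left[\frac{u^4}{8}+\frac{(\theta_++\theta_-)u^2}{16}+\frac{(\theta_+-\theta_-)(7\theta_++17\theta_-)}{1920}\right].\tag{4.2}$$

**For $\nu=4/3$**, the conserved energy is $3u^2+\theta_++\theta_-=2\theta_\infty$. Comparison with (4.1) gives, at every $x$,
$$e^{-3x/2\ell(T_\infty)}\le u(x)/u(0)\le e^{-x/2\ell(T_\infty)},\tag{4.3}$$
with $T_\infty^2\ge3u(0)^2/8\pi^2$. In Ref. [1], the nonquantized part of the Hall voltage is proportional to $u$ at the probe and tends to a constant offset at large drive. By (4.3), $u$ at the probe instead vanishes at least as fast as a Gaussian in $u(0)$.

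**For $\nu=2/3$**, the hot-spot condition $Q=0$ reads $\theta_+=\theta_-+6u^2$, and (3.6) becomes
$$\frac{d\theta_-}{d(u^2)}=-\frac{9\,(32\theta_-+101u^2)}{20\,(2\theta_-+5u^2)}.\tag{4.4}$$
This separates in the variable $\theta_-/u^2$. At $T_0=0$ it gives
$$\theta_h=u_L^2\,t_2\,(t_2/t_1)^{(t_1-5/2)/(t_2-t_1)},\qquad t_{1,2}=\frac{97\mp\sqrt{319}}{20}.$$
With $u_L=2V/3$, we obtain $k_BT_h\approx0.30\,eV$. The deviation obeys $\ln(1/\delta)\sim X/\ln X$ with $X=L/\ell(T_h)$. The only input is the linear-response equilibration length.

**For $\nu=4/5$**, noninteracting modes have $\alpha=4$. With tunneling alone, (3.13) gives $\ln(1/\delta)\propto V^2L^{1/2}$. The upstream heat current saturates at a bias-independent value proportional to $L^{-1/2}$. A random density–density coupling lowers $\alpha_0$ to 2, and the longest edges then obey (3.12). In both cases the saturation could be sought by thermometry at the cold contact. With constant lengths this heat current is instead proportional to $V^2/L$ [3].

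**For $\nu=5/3$**, suppose that the two integer channels mix rapidly. Then $g_+=c_+=2$, $g_-=1/3$ and $c_-=1$. At $Q=0$ we have $2\theta_+=\theta_-+24u^2/5$, and
$$\rho=-\frac{576\,H_-}{5W\theta_-\,(4u^2+\theta_++3\theta_-)}.\tag{4.5}$$
At fixed $\theta_-$, both $H_-$ and the denominator increase with $u$. The maximum of $\rho$ is therefore at $u=0$, where $\rho_m=\rho_0=123/700$. Hence
$$\delta\asymp(V^2L)^{-350/123}.\tag{4.6}$$
This should be compared with $(V^2L)^{-1/2}$ when heating is neglected, and with an exponential when $\ell$ is held constant.

These predictions require the golden rule to hold at the coldest point of the edge. For weak disorder this is so at arbitrarily low temperature if $\alpha>1$. For $\alpha<1$, the edge must stay above the crossover to the disorder-dominated phase [13]. The edge must also be shorter than the phonon cooling length. Strong cooling would restore the isothermal equation of Ref. [1].

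## V. CONCLUSION

When the equilibration length diverges at zero temperature, the heat released by equilibration controls the approach to the quantized conductance. On every two-mode edge covered by our kinetic equation, this approach is faster than any power of the length. For counterpropagating modes with $\alpha_0\ge2$ and cold contacts, it is nevertheless slower than any exponential. On edges with more modes, the direction of heat flow decides between exponential and algebraic behavior. The three classes found in the noise [5] thus appear in the mean current as well.

Several questions remain open. We have assumed local equilibrium within each branch, and ideal contacts for counterpropagating modes. We have not shown that the steady state is unique, although all steady states share the asymptotic behavior derived here. For $c_+\ne c_-$ we treated a single process and left the borderline case $\rho_m=1$ undecided.
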